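# Energy and shape of large self-bound droplets in a dipolar Bose-Bose mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy and the axial shape of large self-bound droplets of a dipolar binary Bose mixture. The results are proved within the two-component extended Gross-Pitaevskii theory, for arbitrary dipolar strength and without any ansatz. For two immiscible liquids with parallel dipoles, the energy above the bulk value is an explicit constant times $N^{5/7}(\ln N)^{1/7}$. The droplet tends to a symmetric three-domain spindle, whose tips are filled by the liquid with the smaller ratio of surface tension to square root of magnetization. The asymmetric immiscible droplet found in simulations can therefore persist at large $N$ only if the two ratios are equal. For antiparallel dipoles, only the uncompensated moment enters the constant. At exact compensation the excess energy drops to order $N^{5/7}$ for immiscible liquids and to order $N^{2/3}$ for a miscible liquid.

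## I. Introduction

Quantum fluctuations can turn a collapsing Bose gas into a dilute liquid [1]. Droplets stabilized by the Lee-Huang-Yang (LHY) energy have been observed in binary mixtures [2] and in gases with dipole-dipole interactions (DDIs) [3]. Er-Dy condensates [4] combine the two settings.

Droplets of a dipolar mixture were first studied by Boudjemâa [5]. That work placed both species in one spatial mode, found weakly anisotropic droplets numerically, and left dominant DDIs as an open problem. Bisset, Peña Ardila and Santos [6] and Smith, Baillie and Blakie [7] then solved the coupled equations numerically for strong DDIs. They found miscible droplets and two immiscible kinds: asymmetric ones with two domains, and symmetric ones with three. Approximate theories [8] and crystals of antiparallel dipoles [9] followed.

The rigorous results known to us concern a single fluid. Existence of one-component droplets was proved in Ref. [10]. For a uniformly magnetized domain of volume $V$ with a sharp boundary, Knüpfer and Nolte [11] obtained the energy scaling $V^{5/7}(\ln V)^{1/7}$. Knüpfer and Stantejsky [12] derived its limiting functional and shape, assuming that the rescaled domains remain bounded. Their work is the closest mathematical precedent, and our formulas for a single liquid are its diffuse-interface counterpart.

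The purpose of this paper is to solve the large-$N$ problem for the mixture, where two liquids may coexist and their moments may add or cancel. We find the leading excess energy, the optimal arrangement of the liquids, and the rule that selects the outer one. We also find a compensated regime in which the logarithm disappears. No symmetry, connectedness or bounded support is assumed.

Section II defines the model, and Sec. III describes its liquids and their surface tensions. In Sec. IV we solve a one-dimensional problem for the axial profile. Section V proves that this problem governs the droplet and treats the compensated mixtures. Section VI concludes.

## II. Model

We consider two species of equal mass $m$ at zero temperature and set $\hbar^2/2m=1$. Their dipole moments $d_1,d_2$ lie along $z$, may have either sign, and are not both zero. The contact couplings satisfy $g_{11},g_{22}>0$. For a momentum at angle $\theta$ to the axis, the interaction is

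$$\tilde V_{ij}(\theta)=G_{ij}+4\pi d_id_j\cos^2\theta,\qquad G_{ij}=g_{ij}-\tfrac{4\pi}{3}d_id_j. \tag{1}$$

In the notation of Ref. [5], $G_{ij}=g_{ij}(1-\epsilon^{dd}_{ij})$. At densities $n=(n_1,n_2)$ the LHY energy density is [5–7]

$$\mathcal E_{\rm LHY}(n)=\frac{2\sqrt2}{15\pi^2}\int_0^{\pi/2}d\theta\,\sin\theta\ {\rm tr}\Big[\big(\sqrt{n_in_j}\,\tilde V_{ij}(\theta)\big)_{ij}\Big]_+^{5/2}. \tag{2}$$

Taking the positive part of the matrix is the usual prescription of dropping the imaginary part.

The function (2) is homogeneous of degree $5/2$. It is positive for $n\ne0$, because $\tilde V_{jj}(0)>0$. As a function of $\psi_j=\sqrt{n_j}$ it is $C^2$ and even in each variable. It is therefore $C^1$ in $n$ up to the axes, with derivatives continuous in the couplings.

With the magnetization $M=d_1n_1+d_2n_2$, the extended Gross-Pitaevskii energy reads

$$E[\psi]=\int\big(|\nabla\psi|^2+w(n)\big)\,d\mathbf r+D[M], \tag{3}$$

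$$w(n)=\tfrac12\,n\cdot Gn+\mathcal E_{\rm LHY}(n),\qquad D[M]=2\pi\int\frac{k_z^2}{k^2}\,|\hat M(\mathbf k)|^2\frac{d\mathbf k}{(2\pi)^3}\ge0 .$$

Let $E(N)$ be its infimum over $\psi\in H^1$ with $\int n_j=\nu_jN$. The fractions $\nu_1,\nu_2>0$ are fixed and add up to one. Replacing $\psi_j$ by $|\psi_j|$ does not raise the energy, so we take $\psi_j\ge0$ in lower bounds. Below, $c$ and $C$ denote positive constants independent of $N$.

## III. Thermodynamics and surface tension

### A. Liquid phases

Minimizing $w/(n_1+n_2)$ over the total density at composition $\nu$ gives

$$w_0(\nu)=-\frac{[-\nu\cdot G\nu]_+^3}{54\,\mathcal E_{\rm LHY}(\nu)^2}. \tag{4}$$

If $w_0\equiv0$, then $E[\psi]>0$ and nothing binds. We therefore assume that $G_{11}<0$, or $G_{22}<0$, or $G_{12}<-\sqrt{G_{11}G_{22}}$.

The tangent to the convex envelope of $w_0$ at $\nu$ defines chemical potentials $\mu_j\le0$ such that

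$$\Omega(n)=w(n)-\mu\cdot n\ge0 .$$

We call the nonzero roots $n_\alpha$ of $\Omega$ the *liquids*. We assume that the tangent touches $w_0$ only at $\nu$, or at exactly two points on either side of $\nu$. This gives three cases, with volumes per atom $v_\alpha>0$.

* **(a) Miscible:** $\mu_1,\mu_2<0$ and $\nu=v_An_A$.
* **(b) Immiscible:** $\mu_1,\mu_2<0$ and $\nu=v_An_A+v_Bn_B$, with $n_A,n_B$ linearly independent.
* **(c) Liquid with excess gas:** up to relabeling, $\mu_1<0=\mu_2$ and $\nu=v_An_A+(0,\nu_{\rm gas})$ with $\nu_{\rm gas}>0$. Here we exclude the borderline $G_{22}=0$, so that $G_{22}>0$.

The excess energy is

$$E_{\rm ex}=E(N)-N\mu\cdot\nu=\inf F,\qquad F[\psi]=\int\big(|\nabla\psi|^2+\Omega\big)\,d\mathbf r+D[M]. \tag{5}$$

All three terms of $F$ are nonnegative. The behavior of $\Omega$ at zero and at infinity gives, for each $\delta>0$,

$$|n|^2+\sum_j|\mu_j|n_j\le C_\delta\,\Omega(n)\quad\text{if }|n-n_\alpha|\ge\delta\text{ for all }\alpha. \tag{6}$$

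We write $M_\alpha=d\cdot n_\alpha$, $\mathcal M_\alpha=v_\alpha M_\alpha$ and $\mathcal M=\sum_\alpha\mathcal M_\alpha$. Thus $N\mathcal M$ is the total moment of the liquids. Reversing both dipoles if necessary, we take $\mathcal M\ge0$.

### B. Surface tension

As in the gradient theory of phase transitions [13], the liquid-vacuum tension is a geodesic length:

$$\sigma_\alpha=\inf\int_0^{\sqrt{n_\alpha}}2\sqrt\Omega\,|d\psi|=\inf_Q\int\big(|Q'|^2+\Omega\big)\,dy>0. \tag{7}$$

The second infimum runs over Lipschitz profiles $\psi=Q(y)$ that vanish for $y\le0$ and equal $\sqrt{n_\alpha}$ for large $y$. The two expressions agree because $|Q'|^2+\Omega\ge2\sqrt\Omega\,|Q'|$, and because any path can be traversed at speed $\sqrt{\Omega+\eta}$ with $\eta\to0$.

For a liquid with $M_\alpha>0$, the decisive parameter will be

$$s_\alpha=2\sigma_\alpha\sqrt{\pi/M_\alpha}. \tag{8}$$

A cylinder of this liquid that carries the flux $\Phi=\int M\,dx\,dy$ has surface energy $s_\alpha\sqrt\Phi$ per unit length.

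### C. Explicit regimes

Suppose that $G_{11},G_{22}<0$, and let $\gamma_jn_j^{5/2}$ be the LHY energy of species $j$ alone. The pure liquid has density $n_j^*=G_{jj}^2/9\gamma_j^2$ and chemical potential $\mu_j=-|G_{jj}|n_j^*/6$. With this choice of $\mu$,

$$\Omega=|\mu_j|n_j\,\Pi\big(\sqrt{n_j/n_j^*}\big)\ \text{ on the }n_j\text{ axis},\qquad \Pi(y)=(1-y)^2(1+2y).$$

Integrating along the axis, as in Ref. [1], gives

$$\sigma_j=\frac{6(1+\sqrt3)}{35}\,n_j^*\sqrt{|\mu_j|},\qquad s_j\propto\frac{|G_{jj}|^{5/2}}{\gamma_j^2\,|d_j|^{1/2}}. \tag{9}$$

In the next two regimes every composition belongs to case (b), with pure liquids, and Eq. (9) is exact.

*Regime I: $G_{12}>0$.* The Peierls inequality, applied to the trace in Eq. (2), yields

$$\Omega(n)\ge\Omega(n_1,0)+\Omega(0,n_2)+G_{12}n_1n_2 .$$

Hence the two pure liquids are the only ones, and projecting a path onto an axis does not lengthen it.

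*Regime II: a neighborhood of any point with $d_1=d_2$ and $g_{11}=g_{22}<g_{12}$.* Put $y^2=\sum_jn_j/n_j^*$ and $P=\sum_j|\mu_j|n_j$. Then

$$\Omega-\Pi(y)P=\Gamma n_1n_2+\big(\mathcal E_{\rm LHY}-2y^3P\big),\qquad \Gamma=G_{12}+\frac{3|\mu_1|}{n_2^*}+\frac{3|\mu_2|}{n_1^*}.$$

At the symmetric point, $\Gamma=g_{12}-g_{11}>0$. The last bracket is nonnegative there, as one sees by testing the matrix in Eq. (2) with the vector $\sqrt n$. For all couplings this bracket is $C^1$, homogeneous of degree $5/2$, and zero on both axes. It is therefore at least $-o(1)\,n_1n_2|n|^{1/2}$ as the couplings approach the symmetric point. Thus $\Omega\ge\Pi P+\Gamma n_1n_2/2$ on a fixed ball, outside which $\Omega$ is large. This identifies the liquids.

To obtain their tensions, set

$$H(y)=\int_0^{\min(y,1)}y'\sqrt{\Pi(y')}\,dy',\qquad h_0=\frac{2H(y)}{y^2}\sum_j\sqrt{|\mu_j|}\,n_j .$$

Since $2H/y^2-H'/y=O(y^2)$, differentiation gives

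$$\partial h_0/\partial\psi_j=2\psi_j\big[\sqrt{|\mu_j|}\,H'/y+o(1)\,n_{3-j}\big].$$

So $|\nabla_\psi h_0|^2\le4\Pi P+o(1)n_1n_2\le4\Omega$ on the ball. Outside it, $\nabla_\psi h_0$ is bounded and $|\nabla_\psi h_0|^2\le4\Omega$ again. Every path to liquid $j$ is thus at least as long as the value of $h_0$ there, which is the $\sigma_j$ of Eq. (9).

Both kinds of magnetically compensated mixture also occur. Regime I with $d\cdot\nu=0$ gives an immiscible one. For a miscible one, take $d_1=-d_2$, $g_{11}=g_{22}$, $G_{11}>0$, and $g_{11}+g_{12}$ small and negative. With $\nu_{1,2}=(1\pm y)/2$, Eq. (4) becomes

$$w_0\propto-[1-y^2/y_0^2]_+^3\,[1+O(y^2)],\qquad y_0^2=\frac{|g_{11}+g_{12}|}{G_{11}-G_{12}}\ll1 .$$

Its only minimum is at $y=0$. The balanced mixture is therefore in case (a), with $\mathcal M=0$.

## IV. Inhomogeneous mixture: the axial problem

Let $\mathcal M>0$. We distinguish two situations.

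* **Two carriers:** there are two liquids and $M_A,M_B>0$. We label them so that $q=s_B/s_A\le1$.
* **One carrier:** $M_A>0$, and liquid $B$ is absent or has $M_B\le0$.

Let $\varphi(\zeta)\ge0$ be a rescaled flux, and let $f(\zeta)\in[0,1]$ be the share of it carried by $B$. We minimize

$$\mathcal I[\varphi,f]=\int\Big\{\varphi'^2+\big[(1-f)s_A+fs_B\big]\sqrt\varphi\Big\}\,d\zeta \tag{10}$$

subject to $\int(1-f)\varphi=\mathcal M_A$ and $\int f\varphi=\mathcal M_B$. For one carrier we set $f\equiv0$ and replace $(\mathcal M_A,\mathcal M_B)$ by $(\mathcal M,0)$ throughout this section. Equation (10) then has the form derived in Ref. [12].

For $0<t<1$, define on $[0,1]$

$$\ell(x)=\min(1-x,\ q-bx),\qquad b=1-\frac{1-q}{t}. \tag{11}$$

The two lines meet at $x=t$, and the second one is the lower for $x<t$. Put

$$I_A=\int_t^1\frac{x^{5/2}}{\sqrt\ell}\,dx,\qquad I_B=\int_0^t\frac{x^{5/2}}{\sqrt\ell}\,dx,\qquad J=\int_0^1x^{3/2}\sqrt\ell\,dx. \tag{12}$$

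As $t$ grows, $I_A$ decreases to zero, while

$$I_B=t^{7/2}\int_0^1y^{5/2}\big[q(1-y)+(1-t)y\big]^{-1/2}dy$$

increases from zero. There is consequently a unique pair $(t,p)$ with

$$\mathcal M_\alpha=4p^{7/4}s_A^{-1/2}I_\alpha,\qquad\alpha=A,B. \tag{13}$$

For one carrier we take $t=0$ and $\ell=1-x$. We now define an even profile by

$$\varphi_*=px^2,\qquad|\zeta|=\frac{2p^{3/4}}{\sqrt{s_A}}\int_x^1\sqrt{\frac{y}{\ell(y)}}\,dy,\qquad f_*=\mathbf 1_{x<t}, \tag{14}$$

with $\varphi_*=0$ beyond the tips. By Eq. (13) it satisfies the constraints. We show that it is optimal and that its energy is

$$K=28J\sqrt{s_A}\,p^{5/4}=28J\,s_A^{6/7}\left[\frac{\mathcal M}{4(I_A+I_B)}\right]^{5/7}. \tag{15}$$

For one carrier $J=\pi/16$ and $I_A=5\pi/16$, so that

$$K=\frac{7\pi}{4}\,s_A^{6/7}\left(\frac{4\mathcal M}{5\pi}\right)^{5/7}. \tag{16}$$

Take any pair $(\varphi,f)$ of finite energy with $\varphi\not\equiv0$, *without* imposing the constraints. Translate it so that its maximum $\tilde p$ lies at $\zeta=0$. Set

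$$x=\sqrt{\varphi/\tilde p},\qquad U(\varphi)=s_A\sqrt\varphi\,\ell(x),\qquad\beta=\frac{\int(1-f+bf)\varphi\,d\zeta}{\mathcal M_A+b\mathcal M_B}.$$

The denominator is positive even when $b<0$. Indeed, integration by parts gives

$$I_A+bI_B=-\int_0^1x^{5/2}\ell'\ell^{-1/2}dx=5J .$$

The surface term in Eq. (10) splits as

$$\big[(1-f)s_A+fs_B\big]\sqrt\varphi=U+s_A\tilde p^{-1/2}(1-f+bf)\varphi+\mathcal R,$$

$$\mathcal R=(s_A-s_B)\sqrt\varphi\;|1-x/t|\;|f-\mathbf 1_{x<t}|\ge0,$$

with $\mathcal R=0$ for one carrier. Since $\varphi$ vanishes at infinity,

$$-2\int{\rm sgn}\,\zeta\ \varphi'\sqrt U\,d\zeta=4\int_0^{\tilde p}\sqrt U\,d\varphi=8J\sqrt{s_A}\,\tilde p^{5/4}.$$

Completing the square yields the identity

$$\mathcal I=K\left[\frac57\beta\Big(\frac p{\tilde p}\Big)^{1/2}+\frac27\Big(\frac{\tilde p}p\Big)^{5/4}\right]+\int\big(\varphi'+{\rm sgn}\,\zeta\,\sqrt U\big)^2d\zeta+\int\mathcal R\,d\zeta. \tag{17}$$

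The weighted arithmetic-geometric mean inequality, together with $\mathcal I\ge0$, gives

$$\mathcal I\ge K\beta_+^{5/7}. \tag{18}$$

For the profile (14), $\beta=1$, $\tilde p=p$, and both integrals in Eq. (17) vanish. The constrained minimum is therefore $K$. The one-carrier version of Eq. (18), with the smaller $s_\alpha$, also gives

$$\int\varphi\,d\zeta\le C\,\mathcal I^{7/5}. \tag{19}$$

*Stability.* Consider a sequence with $\mathcal I\to K$, $\beta\to1$ and $\int\varphi\to\mathcal M$, each member centered at its maximum. Equation (17) forces $\tilde p\to p$, and both of its integrals tend to zero. A subsequence converges weakly in $H^1$ and locally uniformly. Its limit obeys $\varphi'=-{\rm sgn}\,\zeta\sqrt{U(\varphi)}$ and $\varphi(0)=p$, so it is $\varphi_*$ with a possible plateau inserted at the maximum.

A plateau would give $\int\varphi>\mathcal M$, contrary to Fatou's lemma. Scheffé's lemma then shows that $\varphi\to\varphi_*$ in $L^1$. If there are two carriers and $s_A>s_B$, then $\int\mathcal R\to0$ also gives $f\varphi\to f_*\varphi_*$ in $L^1$.

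## V. Self-bound droplet state

The scales of the droplet are

$$\Lambda=\tfrac17\ln N,\qquad R=N^{2/7}\Lambda^{-1/7},\qquad L=N^{3/7}\Lambda^{2/7},\qquad S=RL=N^{5/7}\Lambda^{1/7}.$$

They satisfy $R^2L=N$, $L^2=\Lambda R^3$ and $\ln(L/R)=\Lambda+O(\ln\Lambda)$. Fix a small $\delta_0>0$, and let $\mathcal A_\alpha(z)$ be the area on which $|n-n_\alpha|<\delta_0$ in the plane at height $z$.

**Theorem.** *Fix the couplings and a composition in case (a), (b) or (c), and let $N\to\infty$.*

1. *If $\mathcal M>0$, then $E_{\rm ex}=[K+o(1)]\,S$. The constant is given by Eq. (15) for two carriers and by Eq. (16) for one.*

2. *If $\mathcal M>0$, every sequence of states with $F=[K+o(1)]S$ satisfies, after translations along $z$,*
$$R^{-2}\sum_\alpha M_\alpha\mathcal A_\alpha(L\zeta)\to\varphi_*(\zeta)\quad\text{in }L^1 .$$
*If there are two carriers and $s_A>s_B$, then also*
$$\frac{\mathcal A_A(L\zeta)}{R^2}\to\frac{(1-f_*)\varphi_*}{M_A},\qquad\frac{\mathcal A_B(L\zeta)}{R^2}\to\frac{f_*\varphi_*}{M_B}\quad\text{in }L^1. \tag{20}$$

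3. *If $\mathcal M=0$, then $cN^{5/7}\le E_{\rm ex}\le CN^{5/7}$ for two liquids, and $cN^{2/3}\le E_{\rm ex}\le CN^{2/3}$ for one.*

4. *If $d_1d_2>0$, then in cases (a) and (b) a ground state exists for all large $N$.*

### A. Upper bounds

*Field energy.* If $\nabla\cdot\mathbf B=\partial_zM$, then $|k_z\hat M|\le k|\hat{\mathbf B}|$, and hence $D\le2\pi\int|\mathbf B|^2$.

Let $M$ be bounded, axisymmetric, and supported in $\rho\le CR$, $|z|\le CL$. In this estimate $R\ll L$ may be arbitrary. Let $\Phi(\rho,z)$ be the flux through the disk of radius $\rho$, and let $\Phi(z)$ be the total flux. Suppose that $|\partial_z\Phi(\rho,z)|\le C\rho R/L$. With a cutoff $\omega(\rho)$ falling linearly from 1 to 0 on $[L,2L]$, the field

$$\mathbf B=\frac{\omega\,\partial_z\Phi(\rho,z)\,\mathbf e_\rho-\omega'\,\Phi(\rho,z)\,\mathbf e_z}{2\pi\rho}$$

has the required divergence. Integrating separately over $\rho<CR$ and $\rho>CR$ gives

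$$D\le\ln\frac LR\int\Phi'(z)^2dz+C\frac{R^4}{L}. \tag{21}$$

*Rough states.* Given bounded, piecewise constant densities $n^0$, put $n=\kappa^2*n^0$. Here $\kappa$ is smooth, is supported in the unit ball, and has $\int\kappa^2=1$. This preserves the atom numbers and does not increase $D$. The Cauchy-Schwarz inequality gives $|\nabla\sqrt{n_j}|^2\le|\nabla\kappa|^2*n_j^0\le C$. The smoothing therefore costs at most a constant times the volume within unit distance of the interfaces.

We apply this to three bodies of large volume $V$.

* A double cone of bounded uniform density $n$, with radius of order $V^{2/7}(\ln V)^{-1/7}$. By Eq. (21), $F\le V\Omega(n)+CV^{5/7}(\ln V)^{1/7}$.
* Two coaxial double cones with common apexes, filled with $B$ inside and $A$ outside, with zero total moment. Then $\Phi(z)\equiv0$ and the logarithm in Eq. (21) is absent. A radius of order $V^{2/7}$ gives $F\le CV^{5/7}$.
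* A ball of a liquid with $M_A=0$, for which $F\le CV^{2/3}$.

Energies add when bodies are moved far apart. In case (c), the excess gas can be spread out at arbitrarily small cost. The last two bodies thus prove the upper bounds of part 3.

*Optimal spindle.* Let $\mathcal M>0$. Choose profiles $Q_\alpha$ within $\eta$ of the infimum (7). In Eq. (14), replace $x$ by $(x-\varepsilon')_+$, interpolate $\sqrt f$ linearly across its two jumps, and multiply $\varphi$ by a constant slightly below one. For any $\varepsilon>0$ this produces a pair with the following properties:

* $\sqrt\varphi$ and $\sqrt f$ are Lipschitz, and $\mathcal I\le K+\varepsilon$;
* $f\in\{0,1\}$ outside a set of length $\varepsilon$;
* each carrier falls short of its required moment by a positive amount less than $\varepsilon$.

With $\zeta=z/L$, define

$$\pi r_{\rm in}^2=\frac{R^2f\varphi}{M_B},\qquad\pi r_{\rm out}^2=\pi r_{\rm in}^2+\frac{R^2(1-f)\varphi}{M_A},$$

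$$\psi=Q_A(r_{\rm out}-\rho)-Q_A(r_{\rm in}-\rho)+Q_B(r_{\rm in}-\rho). \tag{22}$$

For one carrier, $r_{\rm in}=0$ and only the first term remains.

Both radii have slopes $O(R/L)$. The state differs from a liquid or the vacuum only in two layers of bounded radial width. Slices with $f\in\{0,1\}$ contain a single interface, and their local energy is at most $R[s_\alpha\sqrt\varphi+C\eta+o(1)]$. The other slices contribute at most $C_\eta\varepsilon S$ in total.

In the layers $|\partial_zM|\le CR/L$, and elsewhere $\partial_zM=0$, so Eq. (21) applies. For almost every $\zeta$ and large $N$, the total flux is locally $R^2\varphi$ plus a fixed affine function of the radii. Hence $(L/R^2)\Phi'(L\zeta)\to\varphi'(\zeta)$ boundedly almost everywhere, and

$$D\le S\Big[\int\varphi'^2d\zeta+o(1)\Big].$$

*Atom numbers.* The atom numbers of the state (22) differ from their sharp-interface values by $O(S)$. If there is a liquid with $M_B\le0$, we put a fraction $1-\varepsilon$ of it into a separate body, together with the amount of $A$ that cancels its moment. This costs $O(N^{5/7})=o(S)$.

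The atoms still missing correspond to liquid volumes between $c_\varepsilon N$ and $C\varepsilon N$, up to the $O(S)$ error. We supply them in double cones, at cost $C\varepsilon^{5/7}S$. The $O(S)$ error is absorbed as follows.

* In case (b), we adjust the two volumes.
* In case (c), we adjust the volume and the amount of gas.
* In case (a), we shift the density of the cone by $O(S/N)$. This costs $o(S)$, because $\nabla\Omega(n_A)=0$.

Letting $N\to\infty$, then $\varepsilon\to0$, then $\eta\to0$ gives $\limsup E_{\rm ex}/S\le K$.

### B. Lower bound for nonzero moment

Consider any states with $F\le CS$. Let $\chi_\alpha$ be the indicator of the set $|n-n_\alpha|<\delta$. We let $\delta\to0$ so slowly that $C_\delta\le\Lambda$ in Eq. (6). Counting the atoms of the species with $\mu_j<0$ then gives

$$\int\chi_\alpha\,d\mathbf r=[v_\alpha+o(1)]N. \tag{23}$$

By Eq. (6), replacing $\delta$ by $\delta_0$ changes these sets by a volume $o(N)$.

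Let $h(\psi)$ be the distance from $0$ to $\psi$ in the metric (7), truncated at $\max_\alpha\sigma_\alpha$. Then $h\le C|n|$, and $h=\sigma_\alpha+o(1)$ where $\chi_\alpha=1$. Its spatial gradient obeys $|\nabla h|\le|\nabla\psi|^2+\Omega$.

*Step 1: a random tiling.* The state may consist of many bent filaments, so we localize its energy. We use an averaging over sliding cells, an idea familiar from Coulomb systems [14]. Tile the $xy$ plane by squares $\tau$ of side $\lambda$, with uniformly random offset and orientation. Take $\ln\lambda$ uniformly distributed, with

$$R\Lambda\le\lambda\le\lambda_1=L/\Lambda^2 .$$

This range has logarithmic length $[1+o(1)]\Lambda$. At $z=L\zeta$, define

$$a_{\alpha\tau}=\frac1{R^2}\int_\tau\chi_\alpha,\qquad\varphi_\tau=\frac1{R^2}\int_\tau M,\qquad e_\tau=\frac1R\Big[\int_\tau\big(|\nabla\psi|^2+\Omega\big)+\oint_{\partial\tau}h\Big].$$

Let $\bar\varphi_\tau$ be the moving average of $\varphi_\tau$ over a length $Z=L/\Lambda$ in $z$.

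Denote the average over tilings by $\langle\cdot\rangle$. For any $T\in L^2$, Plancherel's theorem gives

$$\Big\langle\sum_\tau\int dz\,\Big|\int_\tau T\Big|^2\Big\rangle=\int W|\hat T|^2\frac{d\mathbf k}{(2\pi)^3},\qquad W=\big\langle\lambda^2|\hat{\mathbf 1}_\square(\lambda\mathbf k_\perp)|^2\big\rangle,$$

where $\square$ is the rotated unit square. From $\int|\hat{\mathbf 1}_\square|^2=4\pi^2$ and $|\hat{\mathbf 1}_\square|\le1$ we obtain

$$W\le\frac{1+o(1)}\Lambda\min\Big(\frac{2\pi}{k_\perp^2},\ \frac{\lambda_1^2}2\Big). \tag{24}$$

The moving average has the multiplier $\varsigma={\rm sinc}(Zk_z/2)$. It satisfies $|\varsigma|\le\min(1,2/Z|k_z|)$ and $|1-\varsigma|\le\min(2,Z|k_z|)$. Write $k^2=k_\perp^2+k_z^2$ and apply one branch of Eq. (24) to each term. Since $\lambda_1/Z\to0$, this gives

$$Wk_z^2\varsigma^2\le[1+o(1)]\frac{2\pi}\Lambda\frac{k_z^2}{k^2},\qquad W(1-\varsigma)^2\le\frac{CZ^2}\Lambda\frac{k_z^2}{k^2}. \tag{25}$$

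Now set

$$X=\sum_\tau\int\big(e_\tau+\bar\varphi_\tau'^2\big)\,d\zeta,\qquad Y=\sum_\tau\int(\varphi_\tau-\bar\varphi_\tau)^2\,d\zeta .$$

The boundary terms in $X$ have mean $\langle4/\lambda\rangle S^{-1}\int h\le C/\Lambda$. Equation (25) and $L^2=\Lambda R^3$ then yield $\langle X\rangle\le F/S+o(1)$ and $\langle Y\rangle\le C/\Lambda^2$. We fix a tiling on which $X+\Lambda Y$ does not exceed its mean. For this tiling,

$$X\le F/S+o(1),\qquad Y\to0. \tag{26}$$

*Step 2: reduction to the axial problem.* Put $u_\tau=\sum_\alpha M_\alpha a_{\alpha\tau}$. For two carriers let $f_\tau=M_Ba_{B\tau}/u_\tau$, with $f_\tau=0$ where $u_\tau=0$. For one carrier let $f_\tau=0$.

The sharp planar Sobolev inequality [15] states that $\int|\nabla g|\ge2\sqrt\pi\,\|g\|_2$ for $g$ of bounded variation. Applied to $g=h\mathbf 1_\tau$, it gives

$$[1+o(1)]\,e_\tau\ge\Big(4\pi\sum_\alpha\sigma_\alpha^2a_{\alpha\tau}\Big)^{1/2}\ge\big[(1-f_\tau)s_A+f_\tau s_B\big]\sqrt{(u_\tau)_+}. \tag{27}$$

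For two carriers, the last step is the concavity of the square root. For one carrier, it follows from $M_Aa_{A\tau}\ge(u_\tau)_+$. No assumption is made on how the liquids share a cross section.

Next write $\bar\varphi_\tau=u_\tau+r_{1\tau}+r_{2\tau}$, where

$$r_{1\tau}=R^{-2}\sum_\alpha\int_\tau\chi_\alpha(M-M_\alpha),\qquad\sum_\tau\int|r_{1\tau}|\,d\zeta\le C\delta .$$

The term $r_{2\tau}$ consists of $\bar\varphi_\tau-\varphi_\tau$ and the flux outside the liquids. Equation (6) and the Cauchy-Schwarz inequality on each tile give

$$\sum_\tau\int r_{2\tau}^2\,d\zeta\le2Y+\frac{CC_\delta\lambda_1^2F}{R^4L}\le2Y+\frac{C}{\Lambda^2}\to0 .$$

For $\varepsilon>0$, define

$$\tilde\varphi_\tau=(\bar\varphi_\tau-\varepsilon)_+,\qquad\varrho_\tau=\big(|r_{1\tau}+r_{2\tau}|-\varepsilon\big)_+ .$$

Omitting the tile index, we have pointwise

$$u_+-\sqrt{2\varepsilon u_+}-\varrho\le\tilde\varphi\le u_++\varrho,\qquad\varrho+\sqrt\varrho\le C_\varepsilon\big(|r_1|+r_2^2\big).$$

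Moreover $|\tilde\varphi'|\le|\bar\varphi'|$, and $\sqrt{u_+}\le Ce$ by Eq. (27). Write $\mathcal I_\tau=\mathcal I[\tilde\varphi_\tau,f_\tau]$. Letting $\varepsilon\to0$ sufficiently slowly, we conclude that

$$\sum_\tau\mathcal I_\tau\le\frac FS+o(1),\qquad\sum_\tau\int\big|\tilde\varphi_\tau-(u_\tau)_+\big|\,d\zeta\to0. \tag{28}$$

*Step 3: summation.* Let $\beta_\tau$ be the value of $\beta$ for $(\tilde\varphi_\tau,f_\tau)$. It is linear in the two moments, so Eqs. (23) and (28) give $\sum_\tau\beta_\tau\ge1-o(1)$. By Eq. (18),

$$\Big(\sum_\tau\mathcal I_\tau\Big)^{7/5}\ge\big(\max_\tau\mathcal I_\tau\big)^{2/5}\sum_\tau\mathcal I_\tau\ge\sum_\tau\mathcal I_\tau^{7/5}\ge K^{7/5}-o(1). \tag{29}$$

Together with Eq. (28) and Sec. V A, this proves part 1.

### C. Shape

Suppose that $F/S\to K$. Equations (28) and (29) force one tile to have $\mathcal I_\tau\to K$, while the sum over all other tiles tends to zero. By Eq. (19), those other tiles carry a vanishing total of $\int\tilde\varphi_\tau$.

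In the main tile, Eq. (18) then gives $\beta_\tau\to1$. We also have $\int\tilde\varphi_\tau\to\mathcal M$. For one carrier this is the statement $\beta_\tau\to1$, and for two carriers it follows from Eqs. (23) and (28).

The stability result of Sec. IV applies and gives $\sum_\tau(u_\tau)_+\to\varphi_*$ in $L^1$ after a translation. Since $\sum_\tau\int u_\tau\to\mathcal M=\int\varphi_*$, the negative parts vanish in the limit. For two carriers $M_Ba_{B\tau}=f_\tau u_\tau$, so the convergence of $f_\tau\tilde\varphi_\tau$ yields Eq. (20). This proves part 2.

### D. Compensated mixtures

Let $\mathcal M=0$. By Sec. V A we may assume $F\le CS$, so Eq. (23) holds. Choose a Lipschitz function $\chi(\psi)\in[0,1]$ that equals 1 for $|n-n_A|\le\delta_0/2$ and 0 for $|n-n_A|\ge\delta_0$. Since $\Omega\ge c$ where $\chi$ varies, $\int|\nabla\chi|\le CF$. The three-dimensional Sobolev inequality gives $F\ge cN^{2/3}$, which settles the case of one liquid.

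For two liquids we label them so that $M_A>0>M_B$. We use a Fourier interpolation of the kind developed for branched magnetic domains [16]. For small $\delta_0$ we have $\int M\chi\ge cN$. By Eq. (6), the $L^1$ norms and squared $L^2$ norms of $M$ and $\chi$ are at most $CN$.

Averaging the bound $\|\chi(\cdot+\mathbf a)-\chi\|_2^2\le|\mathbf a|\int|\nabla\chi|$ over the sphere $|\mathbf a|=r$ gives

$$\int_{k>1/r}|\hat\chi|^2d\mathbf k\le CrF .$$

We split the Fourier integral for $\int M\chi$ into three regions: $k>1/r$; $k\le1/r$ with $|k_z|<k_0$; and the rest. In the second region we use the $L^1$ bounds. In the third, $|k_z|/k\ge k_0r$, so $D$ controls $\hat M$. Thus

$$cN\le C\sqrt{NrF}+\frac{CN^2k_0}{r^2}+\frac{C\sqrt{NF}}{k_0r}. \tag{30}$$

Choose $r=c_1N/F$ and $k_0=c_1r^2/N$, with $c_1$ small enough that the left side absorbs the first two terms. What remains is $r^6\le CNF$, that is, $F^7\ge cN^5$. This proves part 3.

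### E. Existence of the ground state

Let $d_1,d_2>0$ and $\mu_1,\mu_2<0$. Any family of states with at most $\nu_jN$ atoms of each species in total has summed energy at least $E(N)$. To see this, separate its members and spread out the missing atoms.

We apply the $H^1$ profile decomposition [17] to a minimizing sequence. It writes a subsequence as a sum of fixed fragments $\psi^{(i)}$ whose mutual distances diverge, plus a remainder that is small in $L^s$ for $2<s<6$. Atom numbers and kinetic energies decouple. The other terms of Eq. (3) are locally Lipschitz on $L^4\cap L^5$ and decouple under diverging translations. Hence $\sum_iE[\psi^{(i)}]=E(N)$, and the family minimizes the summed energy.

The identity

$$E_{\rm ex}=\sum_iF[\psi^{(i)}]+\sum_j|\mu_j|N_j^{\rm lost}$$

shows that only $O(S)$ atoms can be missing. All fragments obey the Euler-Lagrange equations with common multipliers $\mu_j'$. Testing these equations with $\psi^{(i)}_j$ gives

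$$(\mu_j'-\mu_j)\big(\nu_jN-N_j^{\rm lost}\big)=\sum_i\Big[\int\big(|\nabla\psi_j|^2+n_j\partial_j\Omega\big)+2D(M,d_jn_j)\Big]_{\psi=\psi^{(i)}},$$

where $D(\cdot,\cdot)$ is the bilinear form of $D$.

The function $n_j\partial_j\Omega$ vanishes at the liquids, so $|n_j\partial_j\Omega|\le\varepsilon|n|+C_\varepsilon\Omega$ for every $\varepsilon>0$. The last term sums to $O(\sqrt{SN})$. Therefore $\mu_j'\to\mu_j<0$. For large $N$ no atoms are lost, since restoring some would lower the energy.

By elliptic regularity, the local and dipolar potentials of each fragment vanish at infinity. Since $\mu_j'<0$, the fragments decay exponentially. Suppose there were at least two. Cut two of them off at radius $r/3$ and place them a distance $r$ apart along $z$. The cutoff costs $O(e^{-cr})$, whereas their interaction energy is

$$-\frac{2+o(1)}{r^3}\int M^{(1)}\int M^{(2)}<0 .$$

This contradicts minimality for large $r$. There is thus a single fragment, and it is a ground state. The theorem is proved. ∎

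### F. Physical consequences

For parallel dipoles, Eq. (20) describes a $B$–$A$–$B$ spindle. Each tip holds half of liquid $B$, up to $o(N)$ atoms. The liquid with the smaller $\sigma_\alpha/\sqrt{M_\alpha}$ takes the tips, whether it is the majority or the minority. The flux is continuous at the two junctions, so the cross-sectional area jumps there by the factor $M_A/M_B$. The constant $K$ involves only the liquid-vacuum tensions, and the junctions contribute at lower order.

For equal dipoles, the $s_j$ of Eq. (9) decreases strictly with $g_{jj}$. In regimes I and II, the species with the larger scattering length therefore occupies both tips.

This can be compared with Ref. [6], which considered 2000 atoms per species, $a_{12}=85a_0$, and intraspecies scattering lengths near $70a_0$. The symmetric point of that calculation lies in regime II. The simulations found an asymmetric ground state up to a finite value of $a_{22}-a_{11}$, and beyond it a symmetric one with the ordering derived here. The theorem shows that this window is a finite-size effect: every fixed, sufficiently small, nonzero difference gives the symmetric shape as $N\to\infty$.

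For oppositely magnetized liquids, Eq. (16) gives $K\propto\mathcal M^{5/7}$, which vanishes with a cusp at compensation. The compensated part can close its flux internally and so avoids the logarithm.

Finally, the ratio $L/R=N^{1/7}\Lambda^{3/7}$ diverges. The weak anisotropy reported in Ref. [5] therefore cannot persist at large $N$, however small the nonzero moment is.

## VI. Conclusion and outlook

We have classified the large self-bound droplets of a dipolar Bose-Bose mixture. Their excess energy grows as $N^{5/7}(\ln N)^{1/7}$, $N^{5/7}$ or $N^{2/3}$, according to whether the moment is uncompensated, compensated between two liquids, or compensated within one. In the first case we obtained the exact coefficient and the axial profile, including the arrangement of two immiscible liquids.

These statements concern the zero-temperature functional (3), and they exclude the borderline compositions set aside in Sec. III A. We have not estimated the rate of convergence, which we expect to be logarithmically slow. The sharp constants at compensation remain open.

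The arrangement of the liquids at exactly $s_A=s_B$ is also undecided, because the energy of the junctions then becomes decisive. A scaling estimate, which we have not proved, puts that energy at order $S/\sqrt{\ln N}$. It suggests that the window of asymmetric droplets closes as $(\ln N)^{-1/2}$.

## References

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] C. R. Cabrera *et al.*, Science **359**, 301 (2018); G. Semeghini *et al.*, Phys. Rev. Lett. **120**, 235301 (2018).

[3] M. Schmitt *et al.*, Nature **539**, 259 (2016).

[4] A. Trautmann *et al.*, Phys. Rev. Lett. **121**, 213601 (2018).

[5] A. Boudjemâa, Phys. Rev. A **98**, 033612 (2018), arXiv:1809.06458.

[6] R. N. Bisset, L. A. Peña Ardila, and L. Santos, Phys. Rev. Lett. **126**, 025301 (2021).

[7] J. C. Smith, D. Baillie, and P. B. Blakie, Phys. Rev. Lett. **126**, 025302 (2021).

[8] J. C. Smith, P. B. Blakie, and D. Baillie, arXiv:2107.09818.

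[9] M. Arazo *et al.*, arXiv:2303.02087.

[10] Y. Luo and A. Stylianou, arXiv:1806.00697; A. Triay, arXiv:1904.10672.

[11] H. Knüpfer and F. Nolte, SIAM J. Math. Anal. **50**, 5857 (2018).

[12] H. Knüpfer and D. Stantejsky, Proc. R. Soc. A **478**, 20220018 (2022). An earlier formal needle model is in H. Knüpfer and C. B. Muratov, arXiv:1004.4292.

[13] L. Modica, Arch. Ration. Mech. Anal. **98**, 123 (1987); S. Baldo, Ann. Inst. H. Poincaré C **7**, 67 (1990).

[14] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986); G. M. Graf and D. Schenker, Commun. Math. Phys. **174**, 215 (1995).

[15] H. Federer and W. H. Fleming, Ann. Math. **72**, 458 (1960).

[16] R. Choksi, R. V. Kohn, and F. Otto, Commun. Math. Phys. **201**, 61 (1999).

[17] P. Gérard, ESAIM Control Optim. Calc. Var. **3**, 213 (1998); T. Hmidi and S. Keraani, Int. Math. Res. Not. **2005**, 2815 (2005).
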